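\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Cex}{C_{\mathrm{ex}}}
\newcommand{\ket}[1]{|#1\rangle}

\title{How Much Entanglement Is Needed to Keep a Quantum File Alive?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A quantum file is spread over $n$ nodes so that any $k$ of them can recover it. Each time a node is erased, a newcomer rebuilds it with the help of $d$ survivors, using shared entanglement and free classical communication. The optimal cost of such a repair has been known for quantum MDS codes, exact repair and $d=k$. For classical data, the cost can be lowered by enlarging the nodes and by letting the code change over time. This paper asks: When do these two freedoms help a quantum file? How far can they lower the cost?

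We prove a cut inequality that holds for all quantum codes and all repair protocols, including protocols that stockpile entanglement. It determines the entire storage-bandwidth tradeoff of quantum threshold secret sharing: a secret of $\M$ qubits needs $2\M/(d-k+1)$ ebits per helper, however large the shares are. It also determines the entire tradeoff for $n=2k-2$ and $d=n-1$. For $k=d=n-1$, extra storage does help. We find the first segment of the tradeoff and attain its far end with a code that changes at every repair. There, raising the storage by the factor $(n-2)/(n-3)$ nearly halves the cost. For the remaining parameters we do not find the exact tradeoff, but we determine the largest file size within a factor of $8$, and within a factor of $2$ under exact repair.
\end{abstract}

\section{Introduction}\label{sec:intro}
\IEEEPARstart{A}{quantum} memory built from separate modules has to survive the loss of a whole module. Erasure codes give this protection, but every loss must be followed by a repair, and a repair consumes entanglement between modules. For classical data, the theory of regenerating codes \cite{dimakis} gives the optimal tradeoff between node size and repair traffic. For quantum data, storage without repair is studied in \cite{sunjafar}. The cost of a repair is found in \cite{senthoor} for maximum distance separable (MDS) codes and the smallest possible number of helpers. That work leaves open the cost with more helpers and for more general codes.

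To see what is at stake, consider one qutrit encoded into three qutrits, any two of which recover it \cite{cgl}. When node 3 is erased, the newcomer can download the qutrits of nodes 1 and 2, re-encode, and send two qutrits back. Each link is used twice. This is optimal if the nodes hold one qutrit each and the same code has to be restored \cite{senthoor}.

Now suppose that the nodes are very large and that the code may change. A helper could teleport part of its share and never get it back. It could keep entanglement from earlier repairs, or put off part of a repair until later. None of this is covered by the known bound. The information flow graphs of \cite{dimakis} do not cover it either, since they assume that helpers are left unchanged. The natural quantum substitute is to track the entanglement entropy across a cut. In our example, however, this entropy grows by at most one qutrit in a repair, whichever sides the reference system and the erased node are placed on. This leaves the following questions. Is the second use of each link needed for every code? If not, when can storage be traded for entanglement, and at what rate?

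In this work, we answer the first question with an inequality that holds for every code and protocol. It says that the entanglement sent across a cut must, in the long run, pay for all the \emph{mutual information} with the file that one side loses through failures. A qubit carries two bits of mutual information, so the second use of the link cannot be avoided in the example. The same holds for every quantum threshold scheme, which settles their storage-bandwidth tradeoff.

We then show that the situation is different at high rates. A code that we call the \emph{alternating code} uses each link once instead of twice, at the price of slightly larger nodes, and it is optimal. Finally, we give upper and lower bounds for all parameters. They agree up to a constant factor, but in general they do not meet.

\section{Problem Statement}\label{sec:problem}
\subsection{Quantum Storage with Functional Repair}
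Sizes are base-2 logarithms of dimensions. The file has size $\M$ and is maximally entangled with a reference system $R$, which nobody touches. An arbitrary channel encodes it into systems $W_1,\dots,W_n$, each of size at most $\alpha$. Node $i$ stores $W_i$, and $W_X$ denotes the systems of a set $X$ of nodes. We assume throughout that
\begin{align}\label{eq:range}
n/2<k\le d\le n-1.
\end{align}
The first inequality is forced by the no-cloning theorem.

Nodes fail one at a time. When node $f$ fails, $W_f$ is lost. The newcomer that takes its index is given a set of $d$ \emph{helpers} among the survivors, and the code must work for every such set. The newcomer shares $\beta$ ebits with each helper, that is, a maximally entangled state of Schmidt rank at most $2^\beta$. All $n$ nodes then run a finite protocol of local operations and classical communication (LOCC), with any finite amount of workspace. At the end, each node keeps a system of size at most $\alpha$ and discards everything else. By teleportation, this model includes sending $\beta$ qubits over each link in any mix of directions.

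Classical messages are free and public. They are written, together with the failures, to a \emph{log} that is never lost, and all operations may depend on the log. Classical data that a node keeps private counts as part of $W_i$.

A \emph{checkpoint} is the moment just after the encoding or just after a repair. The code is \emph{reliable} if, at every checkpoint of every failure history and for every value of the log, any $k$ nodes can recover the file perfectly, including its entanglement with $R$. It is a \emph{threshold scheme} if, in addition, any $k-1$ nodes are uncorrelated with $R$ at every checkpoint, for every value of the log.

\subsection{Functional Versus Exact Repair}
The above model is called \emph{functional repair}. Repair is \emph{exact} if $RW_1\cdots W_n$ is in one and the same state at all checkpoints, for all values of the log.

The capacity $C(\alpha,\beta)$ is the supremum of $\M/\tau$ over all $\tau>0$ and all reliable codes with storage $\tau\alpha$ and bandwidth $\tau\beta$. We write $\Cex$ and $C_{\mathrm{th}}$ for the same supremum over exact-repair codes and over threshold schemes. Running several codes side by side shows that all three functions are superadditive in $(\alpha,\beta)$.

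\subsection{Entropies and the Existing Results}
We write $S$ for the von Neumann entropy and $I$ for the quantum mutual information. Unless stated otherwise, they are computed for each value of the log and then averaged. We use two standard consequences of strong subadditivity \cite{wilde}. For disjoint systems $N$, $X$, $Y$ other than $R$,
\begin{align}
0\le I(R;N|X)&\le 2\log\dim N,\label{eq:cmi}\\
I(R;X)+I(R;Y)&\le 2\M.\label{eq:mono}
\end{align}
By data processing and \eqref{eq:mono}, a reliable code satisfies
\begin{align}\label{eq:rel}
I(R;W_X)=\begin{cases}2\M,&|X|\ge k,\\ 0,&|X|\le n-k,\end{cases}
\end{align}
at every checkpoint. Together with \eqref{eq:cmi}, this gives the quantum Singleton bound $\M\le(2k-n)\alpha$ \cite{cerf,ghw}. Codes that meet it are quantum MDS codes. For these codes, under exact repair and with $d=k$, it is proved in \cite{senthoor} that the optimal cost is $2\alpha$ ebits per helper. The proof compares Schmidt ranks and uses the fact that small sets of nodes of an MDS code are maximally mixed.

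For a classical file, the functional-repair capacity is $\sum_{j=0}^{k-1}\min(\alpha,(d-j)\beta)$ \cite{dimakis}. If the file must be hidden from $\ell$ nodes, the same sum started at $j=\ell$ is an upper bound \cite{pawar}.

\subsection{Comparison to Other Repair Models}
Table~\ref{tab:cmp} places our setting among the closest ones. In \cite{hu}, entanglement lowers the repair cost, but the stored data are classical. Two other lines of work measure different costs. Quantum locally recoverable codes \cite{gg} limit the number of nodes that a repair contacts. Communication-efficient quantum secret sharing \cite{ss} limits the download needed to recover the secret, and does not have to restore the shares.

\begin{table}[t]
\caption{Models of node repair.}\label{tab:cmp}
\centering
\begin{tabular}{|l||l|l|l|}
\hline
&Data&Node size&Helpers\\ \hline\hline
\cite{dimakis}&classical&any&any $d$\\ \hline
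\cite{hu}&classical&any&any $d$, entangled\\ \hline
\cite{senthoor}&quantum&minimal&$d=k$\\ \hline
This work&quantum&any&any $d\ge k$\\ \hline
\end{tabular}
\end{table}

Our converse rests on a potential that adds a mutual information to an entanglement entropy. Tracking these two quantities together goes back to \cite{cvdnt}. In \cite{ding}, a sum of this kind, for a classical message, is shown to be monotone under one-way LOCC. Entanglement lower bounds that assign untouched reference systems to the sides of a cut appear in \cite{ow}. What we need, and prove below, is a potential for a quantum message that is monotone under two-way LOCC and whose drop at an erasure can be computed exactly.

\section{Preview of the Results}\label{sec:preview}
We illustrate the results on a few parameter values before stating them in general.

\emph{Result~1:} For $(n,k,d)=(3,2,2)$, we have $C=\min(\alpha,\beta/2)$. The protocol of Section~\ref{sec:intro} is therefore optimal among all codes. For $(5,3,4)$, we have $C=\min(\alpha,\beta)$. A repair costs four ebits in total per qubit of the file, and no amount of storage lowers this number.

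\emph{Result~2:} For $(n,k,d)=(4,3,3)$, we have $C=\min(2\alpha,\beta)$. The tradeoff again has a single corner.

\emph{Result~3:} For $(n,k,d)=(10,9,9)$ and $\alpha\le\beta\le2\alpha$, we have $C=6\alpha+\beta$. An MDS code stores $8\alpha$ qubits with $\beta=2\alpha$. The alternating code stores $7\alpha$ qubits with $\beta=\alpha$.

\emph{Result~4:} For $(n,k,d)=(20,15,19)$, we do not know the exact tradeoff. When $\alpha$ is large, our bounds give $25\beta\le\Cex\le35\beta$ and $C\le70\beta$.

\section{The Main Results}\label{sec:main}
Section~\ref{subsec:cut} states the cut inequality. Section~\ref{subsec:exact} gives two families in which extra storage is useless, and Section~\ref{subsec:all} treats all parameters. The family in which we can show that extra storage helps, and by exactly how much, is the subject of Section~\ref{sec:alt}.

\subsection{What Has to Cross a Cut?}\label{subsec:cut}
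Fix a set $A$ of node indices, and let $f_t$ be the node that fails at step $t$. The failures may be random. In this subsection, the number of ebits on each link of the newcomer may also vary, as a function of the log at the start of the repair.

For a given value of the log, define the \emph{loss} $\ell_t$ and the \emph{charge} $c_t$ as follows.
\begin{itemize}
\item If $f_t\in A$, then $\ell_t=I(R;W_{f_t}|W_{A\setminus\{f_t\}})$, evaluated just before the failure. The charge $c_t$ is the number of ebits between the newcomer and the nodes outside $A$.
\item If $f_t\notin A$, then $\ell_t=0$. The charge $c_t$ is the smaller of two numbers: the ebits between the newcomer and $A$, and $\alpha$ plus the ebits between the newcomer and the survivors outside $A$.
\end{itemize}

\begin{proposition}\label{prop:cut}
For every code, every repair protocol, every $A$ and every $T$,
\begin{align}\label{eq:cut}
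\mathbb{E}\sum_{t=1}^T\ell_t\le\mathbb{E}\sum_{t=1}^Tc_t+n\alpha+2\M.
\end{align}
\end{proposition}

We prove Proposition~\ref{prop:cut} in Section~\ref{subsec:pfcut}. The last two terms of \eqref{eq:cut} do not grow with $T$. Whatever the nodes have stockpiled can therefore pay for only a bounded amount of loss.

\subsection{When Is Extra Storage Useless?}\label{subsec:exact}
We start with a family of exact-repair codes. For $0\le j<k$, put
\begin{align}
g_j&=\min\left(\alpha,\tfrac12(d-j)\beta\right),\nonumber\\
L&=\max_{n/2<\kappa\le k}(2\kappa-n)\,g_{\kappa-1},\label{eq:L}
\end{align}
where $\kappa$ ranges over integers.

\begin{proposition}\label{prop:msr}
We have $\Cex\ge L$ and $C_{\mathrm{th}}\ge g_{k-1}$.
\end{proposition}

The codes are built in Section~\ref{subsec:layer}. The next proposition is the matching converse.

\begin{proposition}\label{prop:th}
Suppose that in a reliable code any $z$ nodes are uncorrelated with $R$ at every checkpoint, where $z<k$. Then
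\begin{align}\label{eq:th}
\M\le(k-z-1)\alpha+g_{k-1}.
\end{align}
In particular, for all $(n,k,d)$ and all $(\alpha,\beta)$,
\begin{align}\label{eq:Cth}
C_{\mathrm{th}}=\min\left(\alpha,\tfrac12(d-k+1)\beta\right).
\end{align}
If $n=2k-1$, then $C$ and $\Cex$ are also equal to \eqref{eq:Cth}.
\end{proposition}

\begin{IEEEproof}
Fix a node $f$, a helper set for it, and a set $X$ of $k-1$ of these helpers. Let $f$ fail at every step, always with the same helpers, and take $A=X\cup\{f\}$. The charge is at most $(d-k+1)\beta$. By \eqref{eq:cmi} and the hypothesis, $I(R;W_X)\le2(k-1-z)\alpha$. By \eqref{eq:rel}, every loss is thus at least $2\M-2(k-1-z)\alpha$. This number is at most $2\alpha$ by \eqref{eq:cmi}. It is at most $(d-k+1)\beta$ by \eqref{eq:cut}, after dividing by $T$ and letting $T\to\infty$. This proves \eqref{eq:th}.

Taking $z=k-1$ and using Proposition~\ref{prop:msr} gives \eqref{eq:Cth}. If $n=2k-1$, then \eqref{eq:rel} shows that every reliable code is a threshold scheme, and $L=g_{k-1}$.
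\end{IEEEproof}

\begin{remark}
The hypothesis always holds with $z=n-k$. Propositions~\ref{prop:msr} and~\ref{prop:th} thus also locate the minimum-storage end of every tradeoff: $C=(2k-n)\alpha$ if and only if $\beta\ge2\alpha/(d-k+1)$.
\end{remark}

The bound for threshold schemes survives if the newcomer is free to decide whom to contact.

\begin{corollary}\label{cor:total}
Suppose that the newcomer in a threshold scheme may divide $\gamma$ ebits among the survivors in any way, depending on the log. Then $\gamma\ge2\M(n-1)/(n-k)$, and this is attained. For $n=2k-1$, the optimum is $\gamma=4\M$.
\end{corollary}

\begin{IEEEproof}
Let $f$ fail at every step, and average \eqref{eq:cut} over the sets $A=X\cup\{f\}$ with $|X|=k-1$ and $f\notin X$. Each loss equals $2\M$. Each link is charged for a fraction $(n-k)/(n-1)$ of the sets. Letting $T\to\infty$ gives the bound, and \eqref{eq:Cth} with $d=n-1$ attains it.
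\end{IEEEproof}

When $2k-n\ge2$, it is no longer enough to erase the same node again and again, because the code can move the file away from that node. Erasing two nodes at random gives the following.

\begin{proposition}\label{prop:two}
If $d=n-1$ and $2k-n\ge2$, then
\begin{align}\label{eq:two}
C\le(2k-n-2)\alpha+(n-k)\beta.
\end{align}
In particular, if $d=n-1$ and $n=2k-2$, then
\begin{align}
C=\Cex=\min\left(2\alpha,(n-k)\beta\right).\nonumber
\end{align}
\end{proposition}

Inequality \eqref{eq:two} is proved in Section~\ref{subsec:pftwo}. The second statement follows from it, the Singleton bound, and Proposition~\ref{prop:msr}.

\subsection{Bounds for All Parameters}\label{subsec:all}
For $\beta>0$ and $0\le j<k$, define
\begin{align}
\theta_j&=\min\left(1,\frac{\alpha/\beta+d-j-1}{j+1}\right),\nonumber\\
G_j&=\min\left(\alpha,\tfrac12(1+\theta_j)(d-j)\beta\right).\nonumber
\end{align}

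\begin{proposition}\label{prop:gen}
For all $(n,k,d)$,
\begin{align}
\Cex&\le U:=\sum_{j=\lfloor n/2\rfloor}^{k-1}g_j+\sum_{j=\lceil n/2\rceil}^{k-1}g_j,\label{eq:U}\\
C&\le\sum_{j=n-k}^{k-1}G_j.\label{eq:F}
\end{align}
If $d=n-1$, then also
\begin{align}\label{eq:Fsym}
C\le\sum_{j=\lfloor n/2\rfloor}^{k-1}G_j+\sum_{j=\lceil n/2\rceil}^{k-1}G_j.
\end{align}
\end{proposition}

Section~\ref{subsec:pfgen} contains the proof. Compared with the classical cut-set bound, the sum in \eqref{eq:U} has $\beta/2$ in place of $\beta$, and it is folded about $j=n/2$. The first change comes from Proposition~\ref{prop:cut} and the second from no-cloning.

\begin{corollary}\label{cor:factor}
For all parameters, $L\le\Cex\le2L$ and $L\le C\le8L$. If $d=n-1$, then $C\le4L$.
\end{corollary}

The calculation is given in Appendix~\ref{app:factor}.

\section{The Alternating Code}\label{sec:alt}
In the codes of Proposition~\ref{prop:msr}, a repair has two halves, one in the computational basis and one in the Fourier basis. When $k=d=n-1$, there is a cheaper option. Each repair carries out only one half. This leaves a different code, with more protection in one basis than in the other, and the next repair works in the other basis. One can also split the file into $x$ pieces and treat only one piece per repair.

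\begin{proposition}\label{prop:alt}
Let $k=d=n-1$, and let $x\ge1$ be an integer with $3x<n$. If $\alpha=x\beta$, then $C\ge(n-3x)\alpha$.
\end{proposition}

The code is described in Section~\ref{subsec:alt}. For $x=1$, it meets the converse.

\begin{corollary}\label{cor:seg}
If $k=d=n-1$, $n\ge4$ and $\beta\ge\alpha$, then
\begin{align}
C=(n-4)\alpha+\min(\beta,2\alpha).\nonumber
\end{align}
\end{corollary}

\begin{IEEEproof}
The upper bound is \eqref{eq:two} together with the Singleton bound. Let $y=\min(\beta-\alpha,\alpha)$. Proposition~\ref{prop:msr} stores $(n-2)y$ with storage $y$ and bandwidth $2y$. Proposition~\ref{prop:alt} stores $(n-3)(\alpha-y)$ with storage and bandwidth $\alpha-y$. Together they store $(n-3)\alpha+y$, as required.
\end{IEEEproof}

Thus, for a fixed file and $n\ge5$, the optimal bandwidth falls linearly from $2\M/(n-2)$ to $\M/(n-3)$ as the storage grows from $\M/(n-2)$ to $\M/(n-3)$.

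For larger $x$, a factor such as $4$ in the file size says little, since the file fills almost all of the storage. The relevant quantity is the redundancy $n\alpha-C$.

\begin{corollary}\label{cor:high}
Let $k=d=n-1$ and $\alpha=x\beta$, where $x\ge1$ is an integer and $n\ge4x+2$. Then
\begin{align}
\left(1-\frac{3x}{n-2x}\right)(2x^2+x)\beta\le n\alpha-C\le3x^2\beta.\nonumber
\end{align}
\end{corollary}

Appendix~\ref{app:high} gives the proof. For a classical file, the redundancy is $x(x+1)\beta/2$ \cite{dimakis}. When $1\ll x\ll n$, a quantum file therefore needs between four and six times as much.

\section{Some Major Proofs}
\subsection{Proof of Proposition~\ref{prop:cut}}\label{subsec:pfcut}
For a pure state $\psi$ of four systems $R,\sA,\sB,\sE$, define
\begin{align}\label{eq:phi}
\Phi(\psi)=S(\sA)+S(\sB)-S(R\sA).
\end{align}

\begin{lemma}\label{lem:phi}
The function $\Phi$ has the following properties.
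\begin{enumerate}
\item[(a)] Let $\{K_x\}$ be operators with $\sum_xK_x^\dagger K_x=I$ that act on $\sA$ alone or on $\sB$ alone. If outcome $x$ has probability $p_x$ and leaves the state $\psi_x$, then $\sum_xp_x\Phi(\psi_x)\le\Phi(\psi)$.
\item[(b)] Adding $e$ ebits between $\sA$ and $\sB$ raises $\Phi$ by $e$. Adding a pure state inside $\sA$ or inside $\sB$ does not change $\Phi$.
\item[(c)] If $\sA=\sA'N$, then moving $N$ to $\sE$ lowers $\Phi$ by $I(R;N|\sA')$, which is nonnegative.
\item[(d)] If $\sA=\sA'N$, then moving $N$ to $\sB$ raises $\Phi$ by at most $\log\dim N$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
For (a), let $Z$ be a system on which the operators do not act. Its state is the average of its states in the $\psi_x$. Hence
\begin{align}
\chi(Z):=S(Z)_\psi-\sum_xp_xS(Z)_{\psi_x}\nonumber
\end{align}
is the mutual information between $Z$ and the outcome. It is nonnegative, and it does not decrease when $Z$ is enlarged.

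All the states $\psi$ and $\psi_x$ are pure. If the operators act on $\sA$, we use purity to write
\begin{align}
\Phi=S(R\sB\sE)+S(\sB)-S(\sB\sE).\nonumber
\end{align}
The average of $\Phi$ then falls by $\chi(R\sB\sE)+\chi(\sB)-\chi(\sB\sE)\ge0$. If they act on $\sB$, we write
\begin{align}
\Phi=S(\sA)+S(R\sA\sE)-S(R\sA),\nonumber
\end{align}
and the average falls by $\chi(\sA)+\chi(R\sA\sE)-\chi(R\sA)\ge0$.

In (b), the ebits add $e$ to each of the three entropies in \eqref{eq:phi}, and a local pure state adds nothing. In (c), the drop is $S(N|\sA')-S(N|R\sA')=I(R;N|\sA')$. In (d), the same drop occurs, and $S(\sB)$ grows by at most $\log\dim N$.
\end{IEEEproof}

\emph{Proof of Proposition~\ref{prop:cut}:}
By Stinespring dilation, each local step of a protocol consists of applying a family $\{K_x\}$ as in (a), writing $x$ to the log, and discarding part of the output. The encoder can be written in the same way. If we keep track of all discarded and lost systems, then the global state is pure for each value of the log.

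We group the systems other than $R$ as follows. The side $\sA$ consists of the systems currently held by the nodes in $A$. The side $\sB$ consists of the systems held by the other nodes, \emph{together with everything that has been discarded or lost on that side}. The system $\sE$ collects what the encoder discards, and what is discarded or lost on side $\sA$. Let $\Phi_t$ be the average of \eqref{eq:phi} at the checkpoint after $t$ repairs. At every checkpoint, $\sA=W_A$.

We claim that
\begin{align}\label{eq:step}
\Phi_t\le\Phi_{t-1}+\mathbb{E}[c_t-\ell_t].
\end{align}
First note that the LOCC protocol cannot raise the average of $\Phi$. Its local steps are covered by (a), its ancillas by (b), and discards on side $\sA$ by (c). Discards on side $\sB$ change nothing.

If $f_t\in A$, the failure moves $W_{f_t}$ to $\sE$ and lowers $\Phi$ by $\ell_t$. The newcomer joins side $\sA$, and its ebits raise $\Phi$ by $c_t$. This gives \eqref{eq:step}.

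If $f_t\notin A$, the lost system stays in $\sB$, and we have two options. We may place the newcomer on side $\sB$, in which case $\Phi$ rises by its ebits with $A$. Or we may place it on side $\sA$ during the repair, and move the system that it finally keeps to $\sB$. By (b) and (d), $\Phi$ then rises by at most $\alpha$ plus its ebits with the survivors outside $A$. Choosing the cheaper option gives \eqref{eq:step} again.

Finally, $\Phi=S(\sB)-S(R|\sA)$ and $|S(R|\sA)|\le\M$. Initially, $\sB$ has size at most $n\alpha$. Hence $\Phi_0\le n\alpha+\M$ and $\Phi_T\ge-\M$. Summing \eqref{eq:step} over $t$ proves \eqref{eq:cut}.

\subsection{Proof of Proposition~\ref{prop:two}}\label{subsec:pftwo}
Split the nodes into sets $Y_1$ and $Y_2$ of size $n-k$, two single nodes $u_1$ and $u_2$, and a set $Z$ of size $2k-n-2$. At each step, let $u_1$ or $u_2$ fail, each with probability $1/2$, independently of the past.

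For $i=1,2$, let $A_i$ be the complement of $Y_i$. It has $k$ nodes and contains both $u_1$ and $u_2$. Its charge is at most $(n-k)\beta$ at every step. By \eqref{eq:rel}, its loss when $u_j$ fails is
\begin{align}
D_{ij}=2\M-I(R;W_{A_i\setminus\{u_j\}}).\nonumber
\end{align}
Let $\bar D_{ij}$ be the average of $D_{ij}$ over the first $T$ checkpoints. Applying Proposition~\ref{prop:cut} to $A_1$ and $A_2$ gives
\begin{align}\label{eq:Dup}
\bar D_{11}+\bar D_{12}+\bar D_{21}+\bar D_{22}\le4(n-k)\beta+O(1/T).
\end{align}

The sets $A_1\setminus\{u_1\}$ and $A_2\setminus\{u_2\}$ intersect exactly in $Z$. Remove $Z$ from the first of them. By \eqref{eq:cmi}, this lowers its mutual information with $R$ by at most $2|Z|\alpha$. The two sets are now disjoint, so \eqref{eq:mono} applies, and we get
\begin{align}
D_{11}+D_{22}\ge2\M-2|Z|\alpha\nonumber
\end{align}
at every checkpoint. The same argument applies to $D_{12}+D_{21}$. Comparing with \eqref{eq:Dup} and letting $T\to\infty$ gives $\M\le|Z|\alpha+(n-k)\beta$.

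\subsection{Proof of Proposition~\ref{prop:gen}}\label{subsec:pfgen}
\emph{Exact repair.} Let $\varphi(j)$ be the average of $\frac12I(R;W_X)$ over all sets $X$ of $j$ nodes. Fix such a set with $j<k$, and a node $f\notin X$. Let $f$ fail at every step, with a fixed helper set that contains $X$, and take $A=X\cup\{f\}$. The state is the same at all checkpoints, so Proposition~\ref{prop:cut} gives $I(R;W_f|W_X)\le(d-j)\beta$. Averaging over $X$ and $f$, and using \eqref{eq:cmi}, we obtain
\begin{align}\label{eq:inc}
\varphi(j+1)-\varphi(j)\le g_j.
\end{align}
By \eqref{eq:mono}, $\varphi(\lfloor n/2\rfloor)+\varphi(\lceil n/2\rceil)\le\M$. Since $\varphi(k)=\M$, it follows that
\begin{align}\label{eq:fold}
\M\le\big(\varphi(k)-\varphi(\lfloor n/2\rfloor)\big)+\big(\varphi(k)-\varphi(\lceil n/2\rceil)\big).
\end{align}
Substituting \eqref{eq:inc} proves \eqref{eq:U}.

\emph{Functional repair.} Fix a set $\Omega$ of $d+1$ nodes. At each step, let a uniformly random node of $\Omega$ fail, independently of the past, with the rest of $\Omega$ as helpers. Now let $\varphi(j)$ be the average of $\frac12I(R;W_X)$ over the $j$-subsets $X$ of $\Omega$ and over the first $T$ checkpoints.

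Consider $A\subset\Omega$ with $|A|=j+1\le k$. The failed node lies in $A$ with probability $(j+1)/(d+1)$, and then the charge is at most $(d-j)\beta$. Otherwise, the charge is at most
\begin{align}
\min\big((j+1)\beta,\ \alpha+(d-j-1)\beta\big)=(j+1)\theta_j\beta.\nonumber
\end{align}
The expected charge per step is therefore at most
\begin{align}
\frac{j+1}{d+1}\,(1+\theta_j)(d-j)\beta.\nonumber
\end{align}
Averaged over $A$ and over time, the expected loss per step is
\begin{align}
\frac{j+1}{d+1}\cdot2\big(\varphi(j+1)-\varphi(j)\big).\nonumber
\end{align}
Proposition~\ref{prop:cut} and \eqref{eq:cmi} now give
\begin{align}\label{eq:incF}
\varphi(j+1)-\varphi(j)\le G_j+O(1/T).
\end{align}
By \eqref{eq:rel}, $\M=\varphi(k)-\varphi(n-k)$. Summing \eqref{eq:incF} and letting $T\to\infty$ proves \eqref{eq:F}. If $d=n-1$, then $\Omega$ contains all nodes. In that case \eqref{eq:fold} holds again, and \eqref{eq:Fsym} follows.

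\section{The Code Constructions}\label{sec:codes}
\subsection{Polynomial States and Remote Copies}
Both constructions use qudits of prime dimension $q$, and in this section sizes are counted in qudits. Given distinct points $\xi_1,\dots,\xi_N\in\F_q$, the \emph{polynomial state} of length $N$ and dimension $K$ is
\begin{align}
q^{-K/2}\sum_{\deg p<K}\ket{p(\xi_1),\dots,p(\xi_N)}.\nonumber
\end{align}
Such states underlie the threshold schemes of \cite{cgl}. We use the following standard facts.

\textbf{Fact 1:} Any $\min(K,N-K)$ of the qudits are maximally mixed. Indeed, their values are uniform, and the other qudits determine $p$. Suppose that $m$ of the qudits are taken as $R$. If $m+e\le\min(K,N-K)$, then $R$ is uncorrelated with any $e$ further qudits. By Uhlmann's theorem, the state then encodes a file of $m$ qudits and corrects any $e$ erasures.

\textbf{Fact 2:} The dual of a Reed--Solomon code is a Reed--Solomon code on the same points, with its coordinates scaled by nonzero constants. Hence a Fourier transform and a rescaling on each qudit turn dimension $K$ into dimension $N-K$.

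\textbf{Fact 3} \cite{eisert}\textbf{:} Let $y(c)$ be a linear form in the basis label $c$ of a helper. One entangled pair of qudits suffices for the \emph{remote copy} $\ket c\mapsto\ket c\ket{y(c)}$, where the new qudit is at the newcomer. The helper subtracts $y(c)$ from its half of the pair, measures that half, and announces the result, which the newcomer subtracts from its own half. The copy can later be removed at no cost. The newcomer measures it in the Fourier basis, and the helper cancels the resulting phase.

\subsection{Proof of Proposition~\ref{prop:msr}}\label{subsec:layer}
We stack polynomial states in the way that Ye and Barg \cite{yebarg} stack Reed--Solomon codes. Fix $\kappa$ as in \eqref{eq:L}, and put $m=2\kappa-n$ and $s=d-\kappa+1$. Choose distinct points $\mu_1,\dots,\mu_m$ and $\lambda_{i,b}$ in $\F_q$, for $1\le i\le n$ and $1\le b\le s$.

\textbf{Encoding:} For each $a\in\{1,\dots,s\}^n$, take one polynomial state of length $2\kappa$ and dimension $\kappa$, called layer $a$. Its qudits at $\mu_1,\dots,\mu_m$ belong to $R$, and node $i$ stores its qudit at $\lambda_{i,a_i}$. Thus $\alpha=s^n$ and $\M=ms^n$. By Fact~1, any $\kappa\le k$ nodes recover the file.

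\textbf{Checks:} A layer is stabilized by the $X$-type Pauli operators given by its Reed--Solomon code, and by the $Z$-type operators given by the dual code. Both codes have dimension $\kappa$. By Fact~2, the words of either code that vanish on $R$ are the vectors
\begin{align}\label{eq:words}
\big(w_{i,a}\,u(\lambda_{i,a_i})\big)_{i=1}^n,\qquad\deg u<\kappa-m=n-\kappa.
\end{align}
Here the $w_{i,a}$ are nonzero constants that depend on the type.

Suppose that node $f$ fails. A \emph{line} is a set of $s$ layers that differ only in $a_f$. Along a line, the points of all other nodes are constant. Take a polynomial $u$ that vanishes at the points of the $n-1-d$ survivors that are not helpers. Such polynomials of degree less than $n-\kappa$ form a space of dimension $s$. Use the same $u$ in \eqref{eq:words} for all layers of the line.

The resulting stabilizer is supported on $f$ and the helpers. On helper $i$, it is given by a multiple of the single vector $(w_{i,a})_a$, where $a$ runs over the line. On $f$, it is given by $(w_{f,a}u(\lambda_{f,a_f}))_a$. By interpolation, this vector ranges over all of $\F_q^s$.

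There are $s^{n-1}$ lines. For each type, we therefore get $s^n$ stabilizers whose restrictions to $f$ are linearly independent, and whose restrictions to each helper span at most $s^{n-1}$ dimensions.

\textbf{Repair:} The newcomer puts fresh qudits in the place of $W_f$. If $\ket\psi$ is the encoded state, the global state is now $\sum_PP\ket\psi\otimes\ket{e_P}$. Here $P$ ranges over the Pauli operators on node $f$, and the vectors $\ket{e_P}$ belong to the lost system. Different operators $P$ have different syndromes with respect to the $2s^n$ stabilizers above. Measuring these stabilizers and undoing $P$ thus restores $\ket\psi$ exactly.

To measure the $Z$-type stabilizers, the newcomer takes $s^{n-1}$ remote copies from each helper. It measures the required linear combinations of the copies and its own qudits, and then removes the copies. The $X$-type stabilizers are measured in the same way in the Fourier basis. The total is $\beta=2s^{n-1}=2\alpha/s$. After scaling, this gives $\Cex\ge(2\kappa-n)g_{\kappa-1}$.

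For a threshold scheme, build the code with $2k-1$ nodes and $\kappa=k$, and throw away all but $n$ of the shares. The discarded shares are never helpers, so the repair works as before. By Fact~1, any $k-1$ shares are uncorrelated with $R$. Hence $C_{\mathrm{th}}\ge g_{k-1}$.

\subsection{Proof of Proposition~\ref{prop:alt}}\label{subsec:alt}
Repairing pieces of a file lazily and in rotation is the idea of liquid storage \cite{luby}. Maintaining quantum data by measurements that change the code is familiar from dynamical codes \cite{hh}. We combine the two.

\textbf{Encoding:} Put $m=n-3x$, and choose distinct points $\mu_1,\dots,\mu_m,\lambda_1,\dots,\lambda_n\in\F_q$. The file consists of $x$ pieces. Each piece is a polynomial state of length $2n-3x$ and dimension $n-x$. Its qudits at the points $\mu_j$ belong to $R$, and node $i$ stores its qudit at $\lambda_i$. Thus $\alpha=x$ and $\M=x(n-3x)$. Since $m+x=n-2x$, Fact~1 shows that each piece corrects any $x$ erasures.

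Every piece will remain in this state, except that some of its qudits may have been lost, and that $R$ may be rotated by a unitary known from the log. Such a rotation is harmless. Because $R$ is maximally entangled with the file, the decoder can undo it on the file.

\textbf{Schedule:} Repair number $t$ treats only piece $t\bmod x$, and returns all $n$ of its qudits. At a checkpoint, each piece is then missing at most $x-1$ qudits. Any $n-1$ nodes can therefore decode, so the code is reliable.

\textbf{Repair:} Let $F$ be the set of nodes that have no qudit of the piece being treated. It contains the newcomer and has size at most $x$. By letting further nodes discard their qudits, we may assume that $|F|=x$. The repair has four steps.
\begin{enumerate}
\item The newcomer takes a remote copy of $p(\lambda_i)$ from each of the $n-x$ nodes outside $F$. These values determine $p$.
\item It measures the values $p(\lambda_i)$ for $i\in F$, as linear functions of the copies, and announces them. The lost qudits are now in known basis states, so they are no longer entangled with anything. The superposition runs over the polynomials $p=p_0+\pi p'$ with $\deg p'<n-2x$. Here $p_0$ is the polynomial of degree less than $x$ that takes the announced values, and $\pi(\xi)=\prod_{i\in F}(\xi-\lambda_i)$.
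\item For each $i\in F$, it computes $p'(\lambda_i)$ into a fresh qudit and teleports that qudit to node $i$, keeping its own. It then removes the copies.
\item Each node $i\notin F$ applies the known affine bijection that maps $p(\lambda_i)$ to $p'(\lambda_i)$. Up to a known unitary on $R$, the piece is now a polynomial state of dimension $n-2x$. All nodes apply the local maps of Fact~2. Up to another known unitary on $R$, the dimension becomes $(2n-3x)-(n-2x)=n-x$.
\end{enumerate}
The piece is thus back in the required form. A helper outside $F$ uses one entangled pair, in Step~1. A helper in $F$ uses one pair, in Step~3. Hence $\beta=1$, which completes the proof.

\section{Conclusion}
We have shown that the entanglement sent across a cut must pay for the mutual information that failures remove from one side of it, whatever code and protocol are used. This determines the storage-bandwidth tradeoff of all quantum threshold schemes, and that of all codes with $n=2k-2$ and $d=n-1$. In both cases, extra storage brings no gain. For $k=d=n-1$ and $n\ge5$ it does, and the alternating code is optimal at the end of the first segment of the tradeoff.

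The exact tradeoff for the other parameters remains open. A natural next step is the regime of Corollary~\ref{cor:high}, where the leading constant of the redundancy lies between $2$ and $3$.

\appendices
\section{Proof of Corollary~\ref{cor:factor}}\label{app:factor}
The lower bounds are Proposition~\ref{prop:msr}. We first compare the upper bounds with $U$. List the $2k-n$ terms of \eqref{eq:U} and of \eqref{eq:F} in order of decreasing $j$. The $i$-th term of \eqref{eq:U} is $\min(\alpha,\frac12(d-k+\lceil i/2\rceil)\beta)$. The $i$-th term of \eqref{eq:F} is at most $\min(\alpha,(d-k+i)\beta)$. Hence $C\le4U$. If $d=n-1$, then \eqref{eq:Fsym} and $G_j\le2g_j$ give $C\le2U$. It remains to prove that $U\le2L$.

Scale so that $\beta=2$. Put $p=k-\lfloor n/2\rfloor$ and $P=d-\lfloor n/2\rfloor\ge p$. For $i\ge1$, let $w_i=2i$ if $n$ is even and $w_i=2i-1$ if $n$ is odd, and let $w_0=0$. With $h_i=\min(\alpha,P+1-i)$, we have
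\begin{align}
U=\sum_{i=1}^p(w_i-w_{i-1})h_i,\qquad L=\max_{1\le i\le p}w_ih_i.\nonumber
\end{align}
Let $i_0=\min(p,\lfloor P/2\rfloor+1)$, and consider two cases.

\underline{Case 1:} $\alpha\ge P+1-i_0$. If $p\le P/2$, then $i_0=p$ and $U\le w_pP\le2w_ph_p$. Otherwise $i_0=\lfloor P/2\rfloor+1$ and $h_{i_0}\ge P/2$. Summation by parts gives $U\le\sum_{i=1}^Pw_i$. This sum is $P(P+1)$ for even $n$ and $P^2$ for odd $n$. In both cases it is at most $Pw_{i_0}\le2L$.

\underline{Case 2:} $\alpha<P+1-i_0$. Let $i\le p$ be the largest index with $h_i=\alpha$, so that $i\ge i_0$. The first $i$ terms of $U$ add up to $w_i\alpha\le L$. If $i<p$, then $i>P/2$ and $P-i<\alpha$. The remaining terms then add up to at most $(P-i)(P-i+1)\le\alpha w_i\le L$.

\section{Proof of Corollary~\ref{cor:high}}\label{app:high}
The upper bound is Proposition~\ref{prop:alt}. For the lower bound, note that \eqref{eq:Fsym} has $n-2$ terms, each at most $\alpha$. Since $n\ge4x+2$, each of its two sums contains the terms $j=n-1-b$ for $1\le b\le2x$. For these terms,
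\begin{align}
\theta_j\le\frac{x+b-1}{n-b}\le\theta:=\frac{3x}{n-2x}.\nonumber
\end{align}
Therefore
\begin{align}
n\alpha-C&\ge2\alpha+2\sum_{b=1}^{2x}\left(\alpha-\tfrac12(1+\theta)b\beta\right)\nonumber\\
&=(1-\theta)(2x^2+x)\beta.\nonumber
\end{align}

\end{document}
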